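\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{fact}[defi]{Fact}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{kor}[defi]{Corollary}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Pay}{\operatorname{Pay}}

\begin{document}

\title{Short proofs for benign approximations and non-speedability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real number is \emph{nearly computable} if it has a computable approximation along each of whose computable subsequences the gaps between consecutive terms tend to~$0$ computably. It is \emph{regainingly approximable} if it has a computable non-decreasing approximation whose $n$-th error is below $2^{-n}$ infinitely often. By an infinite injury argument, H\"olzl and Janicki obtained a left-computable number with the first property but not the second, and deduced that a left-computable number can be neither speedable nor Martin-L\"of random. We give a short proof of their theorem, in which the number is the total amount paid by a family of programs that run independently of one another. Discarding some of the payments yields their non-computable number with both properties. We also obtain a non-speedable non-random number directly, as the image of Chaitin's~$\Omega$ under an explicit homeomorphism. This number is not nearly computable, which answers a question of H\"olzl and Janicki.
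\end{abstract}

\maketitle

\section{Introduction}

Throughout, \emph{increasing} means strictly increasing. A real number is \emph{left-computable} if it is the limit of a computable non-decreasing sequence of rational numbers. A sequence $(x_n)_n$ \emph{converges computably} to $x$ if there is a computable function $g$, called a \emph{modulus}, such that $|x-x_n|<2^{-k}$ whenever $n\geq g(k)$. The \emph{computable} numbers are the limits of the computable sequences of rational numbers that converge computably. We are concerned with three weaker senses in which an approximation can be well behaved.

\begin{defi}[Hertling, H\"olzl, Janicki~\cite{HHJ}]
A number $x$ is \emph{regainingly approximable} if it is the limit of a computable non-decreasing sequence $(x_n)_n$ of rationals such that $x-x_n<2^{-n}$ holds infinitely often.
\end{defi}

\begin{defi}[Hertling, Janicki~\cite{HeJ1}]
A convergent sequence $(x_n)_n$ converges \emph{nearly computably} if $(x_{s(n+1)}-x_{s(n)})_n$ converges computably to $0$ for each computable increasing $s\colon\IN\to\IN$. The limits of computable sequences of rationals with this property are the \emph{nearly computable} numbers.
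\end{defi}

\begin{defi}[Merkle, Titov~\cite{MT}]
A number $x$ is \emph{speedable} if it is the limit of a computable increasing sequence $(a_n)_n$ of rationals such that, for some $\rho\in(0,1)$, the inequality $x-a_{n+1}\leq\rho\,(x-a_n)$ holds infinitely often.
\end{defi}

Merkle and Titov proved that no speedable number is Martin-L\"of random, and asked whether every non-random left-computable number is speedable. H\"olzl and Janicki~\cite{HoJ} showed that there are
\begin{itemize}
\item[(A)] a left-computable number that is nearly computable but not regainingly approximable,
\item[(B)] a non-computable number that is nearly computable and regainingly approximable,
\item[(C)] a left-computable number that is neither speedable nor Martin-L\"of random.
\end{itemize}
They deduce (C) from (A). For each of (A) and (B) they carry out an infinite injury construction on a tree of strategies, building on work of Downey and LaForte~\cite{DL}. Recently Hertling and Janicki~\cite[Section~9]{HeJ2} derived (A) from a general theorem on the construction of nearly computable numbers, which is again proved by infinite injury.

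In this article we give short proofs of all three results. We keep two ideas from \cite{DL} and \cite{HoJ}: one guesses which partial computable functions are total, and one subdivides a jump repeatedly, once for each function that is guessed to be total. What we remove is all interaction between strategies. In our proof of (A), each jump is carried out by its own copy of a short recursive procedure, which never looks at the other copies or at the number being built. Consequently there are no restraints to negotiate, no initializations of one strategy by another, and no true path to analyze.

The second section collects the preliminaries, and the third proves~(A). In the fourth we obtain (B) by keeping only part of the jumps made for~(A). In the fifth we deduce (C), and then prove it a second time without any stage-by-stage construction. H\"olzl and Janicki~\cite{HoJ} asked whether every left-computable number is Martin-L\"of random, nearly computable, or speedable; the second proof shows that the answer is no.

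\section{Preliminaries}

Let $(\varphi_e)_e$ be a standard enumeration of the partial computable functions on~$\IN$. It is convenient to replace these functions by sets of stages.

\begin{lem}\label{lem:clocks}
There is a uniformly decidable sequence $(T_e)_e$ of subsets of $\IN$ with the following property. For every computable increasing $s\colon\IN\to\IN$, some $T_e$ is infinite, has no element below $s(0)$, and meets each interval $[s(m),s(m+1))$ at most once.
\end{lem}

\begin{proof}
Put $r_e(-1):=-1$. For $k\geq0$ let $r_e(k)$ be the least $t>r_e(k-1)$ such that the computation of $\varphi_e(r_e(k-1)+1)$ halts within $t$ steps with a value at most~$t$. If there is no such $t$, then this and all later terms are undefined. Let $T_e$ consist of the defined terms $r_e(k)$ with $k\geq0$. Whether $t\in T_e$ is decided by running finitely many computations for $t$ steps. If $\varphi_e=s$, then all terms are defined, $r_e(0)\geq s(0)$, and $r_e(k)<s(r_e(k)+1)\leq r_e(k+1)$ for all $k$.
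\end{proof}

We say that \emph{clock $e$ rings} at the stages $r_e(0)<r_e(1)<\cdots$ in $T_e$, and we call the clock \emph{finite} or \emph{infinite} according as $T_e$ is. If $T_e$ is as in the lemma, then clock $e$ is \emph{sparse for $s$}. Such a clock rings at most $n$ times before stage $s(n)$, so
\begin{equation}\label{eq:sparse}
r_e(n)\geq s(n)\quad\text{for all }n.
\end{equation}

The following known facts are needed only in the last section. For the first two, see Downey and Hirschfeldt~\cite[Chapter~6]{DH}.

\begin{fact}[Chaitin]
There is a left-computable Martin-L\"of random $\Omega\in(0,1)$.
\end{fact}

\begin{fact}[Solovay]\label{fact:solovay}
If a sequence of intervals has uniformly computable endpoints and finite total length, then a Martin-L\"of random number lies in only finitely many of them.
\end{fact}

\begin{fact}[Stephan, Wu~\cite{SW}; see also~\cite{HeJ1}]\label{fact:SW}
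No number that is left-computable and nearly computable is Martin-L\"of random.
\end{fact}

\section{Separation}

This section contains the main construction.

\begin{theorem}[H\"olzl, Janicki~\cite{HoJ}]\label{thm:A}
Some left-computable number is nearly computable without being regainingly approximable.
\end{theorem}

We build a computable non-decreasing sequence $(x_t)_t$ of rationals, with limit $x$, that meets two requirements for each computable increasing function $s$:
\begin{align*}
\mathcal N_s&\colon\quad x-x_{s(n)}\geq 2^{-n}\text{ for almost all }n,\\
\mathcal P_s&\colon\quad (x_{s(m+1)}-x_{s(m)})_m\text{ converges computably to }0.
\end{align*}
We think of an increase of $x_t$ as a payment. For $\mathcal N_s$ we must pay late, and for $\mathcal P_s$ we must pay in small portions. With a single clock, both aims are served by cutting an amount into many parts and paying one part per ring. With several clocks we nest this procedure, placing the clocks of smaller index inside. Since a clock may fall silent forever, we run one copy for every guess as to which clocks are infinite.

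The point is to let the number of parts be given by the stage at which an amount is cut. A modulus for $\mathcal P_s$ then only has to wait until finitely many old amounts have been dealt with, because all newer ones are cut finely.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a finite set $G\subseteq\IN$ and a rational $\delta>0$, the procedure $\Pay(G,\delta)$, when called at stage $t$, acts as follows.
\begin{itemize}
\item If $G=\emptyset$, it pays $\delta$ and returns.
\item Otherwise let $e:=\max G$. It performs $t+1$ \emph{rounds}, one after the other, and returns. In each round it waits for the next ring of clock $e$ and then executes $\Pay\bigl(G\setminus\{e\},\,\delta/(t+1)\bigr)$.
\end{itemize}
The next ring is the first one strictly after the current stage, and waiting for a ring is the only thing that takes time. A call is \emph{stuck} if it, or a call nested in it, is waiting for a clock that will never ring again. Induction on $|G|$ shows that, after finitely many steps, every call either returns, having paid exactly $\delta$, or is stuck, having paid at most~$\delta$. If all clocks in $G$ are infinite, then it returns.

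A \emph{job} is a pair $(F,n)$ with $\emptyset\neq F\subseteq\{0,\dots,n-1\}$. Its \emph{level} is $\max F$ and its \emph{weight} is
\[
w(F,n):=4^{-\max F}\,n^{-2}.
\]
The job starts at stage $n$ by calling $\Pay(F,w(F,n))$. It is \emph{cancelled} at the first stage after $n$ at which a clock $i\notin F$ with $i<\max F$ rings, and it does nothing from that stage on. Let $x_t$ be the total paid by all jobs at stages before~$t$. This completes the construction.

\medskip

We turn to the verification. As there are $2^e$ sets with maximum $e$, the sum of $4^{-\max F}$ over all non-empty finite $F$ is $2$. Hence, for all $N\geq1$,
\begin{equation}\label{eq:weights}
\sum_{(F,n)}w(F,n)<4
\qquad\text{and}\qquad
\sum_{(F,n)\colon n>N}w(F,n)<\frac2N.
\end{equation}
Only finitely many jobs have started by any given stage, and no job pays more than its weight. So $(x_t)_t$ is a computable, non-decreasing and bounded sequence of rationals, and its limit $x$ is left-computable.

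\begin{lem}\label{lem:late}
Let clock $e$ be infinite. For almost all $n$, some job $(F,n)$ of level $e$ pays a total of at least $2^{-n}$ at stages $\geq r_e(n)$.
\end{lem}

\begin{proof}
Let $F$ be the set of infinite clocks $i\leq e$. Let $n>e$ be so large that no finite clock $i\leq e$ rings after stage $n$. Then the job $(F,n)$ is never cancelled, and its initial call returns. The $n+1$ rounds of that call wait for distinct rings of clock $e$, so the last round pays only at stages $\geq r_e(n)$. It pays $4^{-e}n^{-2}/(n+1)$, which is at least $2^{-n}$ for large $n$.
\end{proof}

\begin{prop}
The number $x$ is not regainingly approximable.
\end{prop}

\begin{proof}
Lemma~\ref{lem:late}, applied to a clock that is sparse for $s$, and \eqref{eq:sparse} show that every $\mathcal N_s$ holds. Suppose that $(a_n)_n$ witnesses that $x$ is regainingly approximable. Since $a_{n+1}\leq x$, we can compute an increasing $s$ with $x_{s(n)}>a_{n+1}-2^{-(n+1)}$ for all $n$. Then $x-x_{s(n)}<2^{-n}$ whenever $x-a_{n+1}<2^{-(n+1)}$, contrary to $\mathcal N_s$.
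\end{proof}

\begin{prop}\label{prop:nc}
The sequence $(x_t)_t$ converges nearly computably.
\end{prop}

\begin{proof}
Let $s$ be computable and increasing, and let clock $e$ be sparse for $s$. We say that a call of $\Pay(G,\delta)$ is \emph{low} if $G\subseteq\{0,\dots,e\}$. As a finite piece of advice we use the list of the finite clocks $i\leq e$ together with all their rings. With it we can recognize when a low call is stuck. Only finitely many calls are made up to any given stage. So, given $N\geq1$, we can find by simulation a stage $M$ such that
\begin{enumerate}
\item[(a)] every low call made at a stage $\leq N$ has returned, become stuck, or had its job cancelled before stage $M$, and
\item[(b)] clock $e$ rings strictly between the stages $N$ and $M$.
\end{enumerate}

Let $m\geq M$ and $I:=[s(m),s(m+1))$, so that all stages in $I$ are at least $M$. Consider a job $(F,n)$ with $n\leq N$ that pays at some stage in $I$. By (a) its initial call is not low, so $\max F>e$. Then $e\in F$, as otherwise the job would have been cancelled before stage $M$ by~(b).

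Thus every payment of the job is made within a round of a call of the form $\Pay(F\cap\{0,\dots,e\},\delta)$, where $\delta\leq w(F,n)$. These calls are low, so by (a) those that pay in $I$ were made after stage $N$. Each of their rounds therefore pays at most $w(F,n)/N$. These rounds take place one after the other, and each of them first waits for a new ring of clock~$e$. As this clock rings at most once in $I$, at most two of them pay in $I$. Hence the job pays at most $2w(F,n)/N$ in $I$.

Summing over the jobs with $n\leq N$, and bounding the other jobs by their weights, we get from \eqref{eq:weights} that
\[
x_{s(m+1)}-x_{s(m)}\leq\frac{2\cdot4}{N}+\frac2N=\frac{10}{N}
\qquad\text{for all }m\geq M.
\]
Since $M$ is computable from $N$, the requirement $\mathcal P_s$ holds.
\end{proof}

The two propositions prove Theorem~\ref{thm:A}.
\end{proof}

\section{Intersection}

Proposition~\ref{prop:nc} remains true if some payments are discarded, since this only makes the increments smaller. The next result therefore needs no second construction of the same kind.

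\begin{theorem}[H\"olzl, Janicki~\cite{HoJ}]\label{thm:B}
Some non-computable number is both nearly computable and regainingly approximable.
\end{theorem}

We select payments in the manner of a finite injury argument. Each level is allowed to pay only until it has refuted one possible rate of convergence, and whenever it pays, it shuts out all but a very light set of jobs of larger levels.

\begin{proof}
Run the jobs of the previous section unchanged, and let the level of a payment be that of its job. We declare recursively which payments are \emph{accepted}, writing $y_t$ for the total accepted at stages before $t$. Clock $e$ is \emph{defeated} at stage $t$ if there is an $n$ with $r_e(n)\leq t$ and $y_t-y_{r_e(n)}\geq2^{-n}$; it then stays defeated. A payment made at stage $t$ by a job $(F,n)$ of level $e$ is accepted if and only if
\begin{enumerate}
\item[(i)] clock $e$ is not defeated at stage $t$, and
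\item[(ii)] $n>2^{t'+2}$ for each stage $t'<t$ at which a payment of level less than $e$ was accepted.
\end{enumerate}
The sequence $(y_t)_t$ is computable and non-decreasing, and $y_{t+1}-y_t\leq x_{t+1}-x_t$ for all $t$. By Proposition~\ref{prop:nc} its limit $y$ is nearly computable.

We show by induction on $e$ that only finitely many payments of level $e$ are accepted, and that clock $e$ is eventually defeated if it is infinite. If the clock is finite, then a job of level $e$ can pay only if it starts before some ring of this clock. There are finitely many such jobs, and each makes finitely many payments. Now let the clock be infinite. By the induction hypothesis, for all large $n$, every payment of a job $(F,n)$ of level $e$ satisfies (ii). If the clock were never defeated, then for large $n$ all payments of the job from Lemma~\ref{lem:late} would be accepted, and they would defeat it. So it is defeated at some stage, and from then on (i) rejects all payments of level~$e$.

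If $y$ were computable, there would be a computable increasing $s$ with $y-y_{s(n)}<2^{-n}$ for all $n$. By \eqref{eq:sparse}, a clock that is sparse for $s$ would never be defeated. Hence $y$ is not computable.

In particular, payments are accepted at arbitrarily late stages. Take any accepted payment, let $e$ be its level, and let $t$ be the last stage at which a payment of level at most $e$ is accepted. By (ii), all payments accepted after stage $t$ come from jobs $(F,n)$ with $n>2^{t+2}$. So \eqref{eq:weights} gives $y-y_{t+1}<2^{-(t+1)}$. As $t$ can be made arbitrarily large, $y$ is regainingly approximable.
\end{proof}

\section{Non-speedability without randomness}

If $(a_n)_n$ and $\rho$ witness that $x$ is speedable, and $c\geq1/(1-\rho)$ is an integer, then
\begin{equation}\label{eq:speed}
x-a_n\leq c\,(a_{n+1}-a_n)\quad\text{for infinitely many }n.
\end{equation}
The passage from (A) to (C) rests on an observation of H\"olzl and Janicki, whose proof we include.

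\begin{lem}[H\"olzl, Janicki~\cite{HoJ}]\label{lem:speed}
Let $(x_t)_t$ be a computable non-decreasing sequence of rationals that converges nearly computably to a speedable number $x$. Then $x$ is regainingly approximable.
\end{lem}

\begin{proof}
We may assume that $x_t<x$ for all $t$, as otherwise $x$ is rational. Take $(a_n)_n$ and $c$ as in \eqref{eq:speed}, and compute an increasing $s$ such that every interval $(x_{s(k)},x_{s(k+1)}]$ contains a term of $(a_n)_n$. If $x_{s(k)}\leq a_n<x_{s(k+1)}$, then $a_{n+1}\leq x_{s(k+2)}$. So \eqref{eq:speed} yields infinitely many $k$ with
\[
x-x_{s(k+1)}\leq d_k:=c\,(x_{s(k+2)}-x_{s(k)}).
\]
The sequence $(d_k)_k$ converges computably to $0$, say with an increasing modulus $g$. If $k$ is as above and $g(j)\leq k<g(j+1)$, then $x-x_{s(g(j+1))}\leq d_k<2^{-j}$. This happens for infinitely many $j$.
\end{proof}

We apply the lemma and Fact~\ref{fact:SW} to the sequence constructed for Theorem~\ref{thm:A}.

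\begin{kor}[H\"olzl, Janicki~\cite{HoJ}]
Some left-computable, nearly computable number is neither speedable nor Martin-L\"of random.\qed
\end{kor}

If near computability is not required, then an example can be written down directly.

\begin{theorem}\label{thm:C}
Some left-computable number is neither speedable, nor Martin-L\"of random, nor nearly computable.
\end{theorem}

The idea is that the incompatibility of speedability with randomness, due to Merkle and Titov~\cite{MT}, uses only one property of Lebesgue measure: stretching an interval by a constant factor increases its measure by at most a constant factor. Measures with this property are called \emph{doubling}. Singular doubling measures go back to Beurling and Ahlfors~\cite{BA} and Kahane~\cite{Kah}, and we use a standard example. The square root estimate that detects its singularity is that of Kakutani~\cite{Kak}.

\begin{proof}
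A \emph{cell of rank $m$} is an interval $[k3^{-m},(k+1)3^{-m}]\subseteq[0,1]$ with $k\in\IN$. Let $\mu$ be the probability measure on $\IR$, concentrated on $[0,1]$, that divides the mass of each cell among its three thirds in the proportions $\frac14,\frac12,\frac14$. Cells of rank $m$ have positive mass at most $2^{-m}$. So $f(u):=\mu((-\infty,u])$ is a computable function that maps $[0,1]$ increasingly onto itself, and $|u-v|\leq3^{-m}$ implies $|f(u)-f(v)|\leq2^{1-m}$. For each interval $J$, the length of $f(J)$ is $\mu(J)$. Let
\[
z:=f^{-1}(\Omega)\in(0,1).
\]
A rational $q$ is less than $z$ if and only if $f(q)<\Omega$, so $z$ is left-computable.

\smallskip
\emph{The measure is doubling.} The masses of two adjacent cells of equal rank differ by a factor of at most $2$. This is clear if they are thirds of the same cell. Otherwise each has a quarter of the mass of its parent, the parents are adjacent, and we use induction. Now fix an integer $c\geq1$ and let $0\leq a<b\leq1$. Choose $m$ with $2\cdot3^{-m}\leq b-a<6\cdot3^{-m}$. Then $[a,b]$ contains a cell of rank $m$, while $[a,a+c(b-a)]$ meets at most $L:=6c+2$ cells of rank $m$, which are consecutive. Hence
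\begin{equation}\label{eq:doubling}
\mu([a,a+c(b-a)])\leq L2^L\,\mu([a,b]).
\end{equation}

\smallskip
\emph{The number $z$ is not speedable.} Suppose that \eqref{eq:speed} holds for $z$, where we may assume $a_0\geq0$. Then $z$ lies in infinitely many of the intervals $J_n:=[a_n,a_n+c(a_{n+1}-a_n)]$, so $\Omega$ lies in infinitely many $f(J_n)$. By \eqref{eq:doubling} the total length of the $f(J_n)$ is at most $L2^L\sum_n\mu([a_n,a_{n+1}])\leq L2^L$. This contradicts Fact~\ref{fact:solovay}.

\smallskip
\emph{The number $z$ is not Martin-L\"of random.} Write $|I|$ for the length of $I$. Summing over the cells $I$ of rank $m$ gives
\[
\sum_I\min\{\mu(I),|I|\}\leq\sum_I\sqrt{\mu(I)\,|I|}
=\Bigl(2\sqrt{1/12}+\sqrt{1/6}\Bigr)^m\leq0.99^m .
\]
Call a cell \emph{light} if $\mu(I)\leq|I|$ and \emph{heavy} otherwise; this is decidable. Taking all ranks together, the images under $f$ of the light cells have finite total length, and so do the heavy cells. By Fact~\ref{fact:solovay} applied to $\Omega$, only finitely many light cells contain $z$. So infinitely many heavy cells contain $z$, and by the same fact $z$ is not random.

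\smallskip
\emph{The number $z$ is not nearly computable.} Suppose that a computable sequence $(z_t)_t$ of rationals converges nearly computably to $z$, and compute rationals $v_t$ within $2^{-t}$ of $f(z_t)$. By the continuity estimate for $f$, the sequence $(v_t)_t$ converges nearly computably to $\Omega$. This contradicts Fact~\ref{fact:SW}.
\end{proof}

Theorem~\ref{thm:C} gives a second proof of (C), independent of Sections 3 and~4. It also shows that the Martin-L\"of random, the nearly computable and the speedable numbers do not exhaust the left-computable numbers, which settles the question at the end of~\cite{HoJ}.

\end{document}
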